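\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\newtheorem{coralpha}[teoalpha]{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}

\def\cx{{\mathbb C}}
\def\rat{{\mathbb Q}}
\def\integ{{\mathbb Z}}
\def\pp{{\mathbb P}}
\def\aff{{\mathbb A}}
\def\oo{{\mathcal O}}
\def\GG{{\mathcal G}}
\DeclareMathOperator{\alb}{Alb}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\chow}{CH}
\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\conf}{Conf}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pgl}{PGL}

\begin{document}

\title{Intermediate Jacobians as Albanese varieties of Hilbert schemes}
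\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety with $H^1(X,\oo_X)=0$ over a subfield of $\cx$. We show that, in every codimension, the Abel--Jacobi map gives an isogeny from the Albanese variety of a single irreducible component of the Hilbert scheme of $X$ onto the distinguished model of the algebraic intermediate Jacobian. The general member of this component is a normal irreducible subvariety, and its Albanese map has unirational general fiber. For an arbitrary smooth $X\subset\pp^N$, the same holds with the Hilbert scheme of the blow-up of $\pp^N$ along $X$. This answers the strong form of a question of Mazur for the deepest step of the coniveau filtration. We also show that the intermediate Jacobian of any rationally connected threefold is isomorphic to the Albanese variety of a complete family of smooth curves.
\end{abstract}

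\maketitle

The Picard variety of a smooth complex projective variety $X$ can be read off from its Hilbert scheme: the divisors in a sufficiently ample class form a component of $\hilb_X$, and the Abel map makes that component a projective bundle over $\pic^0_X$. In codimension $c$, the Picard variety is replaced by the abelian variety $J_a^{2c-1}(X)$, the image of Griffiths' Abel--Jacobi map
$$AJ:\operatorname{A}^c(X)\longrightarrow J^{2c-1}(X)$$
on algebraically trivial cycle classes. If $H$ is an irreducible component of $\hilb_X$ parameterizing subschemes of codimension $c$, and $\alb(H)$ denotes the Albanese variety of a resolution of $H$, then $(D,D')\mapsto AJ(D-D')$ induces a homomorphism
$$AJ_H:\alb(H)\longrightarrow J_a^{2c-1}(X).$$
Clemens and Griffiths \cite{CG} proved that $AJ_H$ is an isomorphism when $H$ is the surface of lines on a cubic threefold. Similar theorems were later obtained for several other families of Fano varieties by Welters, Clemens, Letizia, Ceresa--Verra and Collino; see the introduction of \cite{voisin}.

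Suppose now that $X$ is defined over a field $K\subseteq\cx$. Achter, Casalaina-Martin and Vial \cite[Thm.~A]{ACMV} proved that $J_a^{2c-1}(X_\cx)$ has a unique model $J$ over $K$ for which $AJ$ is $\aut(\cx/K)$-equivariant. This \emph{distinguished model} is a \emph{phantom} in the sense of Mazur: the Galois representation $H^1(J_{\overline K},\rat_\ell)$ is isomorphic to the deepest step $\operatorname{N}^{c-1}H^{2c-1}(X_{\overline K},\rat_\ell(c-1))$ of the coniveau filtration. This property determines $J$ up to isogeny. Mazur asked \cite[Que.~1]{mazur} whether the phantom can be constructed \emph{as} the Albanese variety of a Hilbert scheme attached to $X$ or, failing that, \emph{in terms of} one. The second alternative is \cite[Thm.~B]{ACMV}, which exhibits $J$ as a quotient of the Albanese variety of a product of components of $\hilb_X$. We prove the first.

\begin{teoalpha}\label{T:main}
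Let $X$ be a smooth projective geometrically connected variety of dimension $d$ over a field $K\subseteq\cx$, with $H^1(X,\oo_X)=0$, and let $2\le c\le d-1$. Let $J$ be the distinguished model of $J^{2c-1}_a(X_\cx)$, and let $J'\subseteq J$ be an abelian subvariety over $K$, for instance $J$ itself. Then $\hilb_{X/K}$ has a geometrically irreducible component $H$ with the following properties.
\begin{enumerate}
\item The general member of $H_\cx$ is an irreducible, normal, Cohen--Macaulay subvariety of codimension $c$, which is smooth if $d\le 2c+1$.
\item The homomorphism $AJ_H:\alb(H)\to J$ is defined over $K$ and is an isogeny onto $J'$.
\item The Albanese map $H_\cx\dashrightarrow\alb(H)_\cx$ is dominant, and its general fiber is irreducible and unirational.
\end{enumerate}
\end{teoalpha}

Taking $J'=J$, we see that $\alb(H)$ is itself a phantom. Moreover, up to isogeny, the algebraic intermediate Jacobian is the base of the maximal rationally connected fibration of a component of the Hilbert scheme, just as for divisors. The hypothesis on $H^1(X,\oo_X)$ can be removed by using a different Hilbert scheme.

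\begin{coralpha}\label{C:all}
Let $X\subset\pp^N_K$ be any smooth geometrically connected closed subvariety of codimension at least $2$, where $K\subseteq\cx$, and let $1\le c\le\dim X$. The distinguished model of $J^{2c-1}_a(X_\cx)$ is isogenous over $K$, by the Abel--Jacobi map, to the Albanese variety of a geometrically irreducible component of the Hilbert scheme of the blow-up of $\pp^N_K$ along $X$.
\end{coralpha}

It is well known that $J$ parameterizes a family of cycles whose Abel--Jacobi map is multiplication by a nonzero integer. The difficulty is that a component of $\hilb_X$ containing such a family may be much larger than the family, and nothing controls its Albanese variety. We show that a family of cycles can be made complete by moving it within its rational equivalence class. There is an arithmetic constraint, since $\hilb_X$ has only countably many components and they cannot depend on more transcendental parameters than $X$ does. Call a finitely generated field $k\subset\cx$ a \emph{minimal field} for a complex variety $X$ if $X$ has a model over $k$, and the transcendence degree of $k$ is as small as possible. For example, any number field of definition is minimal.

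\begin{teoalpha}\label{T:complete}
Let $X$ be a smooth connected complex projective variety of dimension $d$ with $H^1(X,\oo_X)=0$, and let $2\le c\le d-1$. Let $X_0$ be a model of $X$ over a minimal field $k$, with a very ample class $h$. Let $S$ be a smooth geometrically irreducible variety over $k$, and let $\zeta\in\chow^c(S\times_kX_0)$. Then there exist an irreducible component $H$ of $\hilb_X$ satisfying Theorem~\ref{T:main}(a), and a dominant rational map $S_\cx\times\pp^N\dashrightarrow H$, $(s,u)\mapsto D_{s,u}$, such that
$$[D_{s,u}]=\epsilon\,\zeta_s+a\,h^c\quad\text{in }\chow^c(X)$$
for general $(s,u)$. Here $a$ is an integer, and $\epsilon$ is an integer dividing $((c-1)!)^2$.
\end{teoalpha}

In codimension $2$ we have $\epsilon=\pm1$, so that no isogeny is introduced.

\begin{coralpha}\label{C:threefolds}
Let $X$ be a smooth connected complex projective threefold with $H^1(X,\oo_X)=0$.
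\begin{enumerate}
\item If $X$ is rationally connected, there is a component $H$ of $\hilb_X$, generically parameterizing smooth connected curves, such that $AJ_H:\alb(H)\to J^3(X)$ is an isomorphism.
\item If $X$ has a universal codimension-$2$ cycle, that is, a cycle on $J^3_a(X)\times X$ inducing the identity of $J^3_a(X)$, there is a component $H$ generically parameterizing smooth connected curves whose Abel--Jacobi map $H\dashrightarrow J^3_a(X)$ is dominant with irreducible unirational general fiber.
\end{enumerate}
\end{coralpha}

Apart from \cite{ACMV}, the closest earlier result is due to Voisin \cite[Thm.~0.7]{voisin}. Answering a question of Clemens, she showed that a rationally connected threefold carries a family of $1$-cycles, parameterized by a smooth projective variety $S$, which induces an isomorphism $\alb(S)\to J^3(X)$. Part (a) uses her theorem, and adds that the family can be taken to be a full component of the Hilbert scheme. Statements like (b) were known for particular Fano varieties, such as cubic threefolds \cite{IM,HRS}.

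These results have limits. They concern the algebraic part $J_a^{2c-1}$, and do not address Mazur's other question, on the existence of a phantom under a hypothesis on Hodge numbers alone. When $H^1(X,\oo_X)\neq0$ we do not obtain a component of $\hilb_X$ itself. The subvarieties we construct have very large degree, and we make no claim about the scheme structure of $\hilb_X$ along $H$.

\medskip
All of the above is deduced in \S\ref{S:AJ} from Theorem \ref{T:intrinsic}, whose proof has three parts. In \S\ref{S:conf} we express membership in a given family by incidence conditions. We attach to each subvariety $V$ of the family a curve $Z$ whose isomorphism class locally determines the triple $(X,V,Z)$, and we impose the required equations on the moduli of $Z$ by a configuration of auxiliary curves. In \S\ref{S:curves} and \S\ref{S:higher} we replace the configuration by a single irreducible subvariety, all of whose deformations preserve the incidences. For curves this is done with a Noether--Lefschetz locus, and in higher dimension with a degeneracy locus. The encoding of equations by incidences goes back to von Staudt, and its use in moduli problems to Mn\"ev \cite{mnev} and Vakil \cite{vakil}. The version we need is proved in Appendix \ref{A:staudt}.

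\medskip
\noindent\textbf{Conventions.} Until \S\ref{S:AJ}, $X$ is a smooth connected complex projective variety of dimension $d$ with $H^1(X,\oo_X)=0$, the line bundle $\oo(1)$ is very ample with class $h$, and $2\le c\le d-1$. Subvarieties and components of Hilbert schemes carry the reduced structure. A variety over $T$ is \emph{rational over $T$} if it is birational over $T$ to some $T\times\pp^N$. The integers $N$ and $a$ may change from one statement to the next.

A \emph{deformation} is a flat deformation over $R=\cx[[t]]$, and an \emph{arc} is a morphism from $\operatorname{Spec}R$. We use Grothendieck's existence theorem without comment. A flat family of subschemes of $X$ (resp.\ of coherent sheaves on $X$) over an irreducible variety $P$ is \emph{complete at} $x\in P$ if every deformation of the fiber at $x$ is (resp.\ is isomorphic to) the pull-back of the family along an arc of $P$. A family of subschemes which is complete at one point dominates an irreducible component of $\hilb_X$, since otherwise some arc through the image of that point would leave the closure of the image of $P$.

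\section{Intrinsic families}\label{S:intrinsic}

Let $\GG$ be the group of automorphisms of $X$ as an abstract scheme. Each element of $\GG$ is semilinear over an automorphism of $\cx=H^0(X,\oo_X)$, so $\GG$ permutes the subvarieties of $\hilb_X$ and preserves their dimensions. We call an irreducible closed subvariety $T\subseteq\hilb_X$ \emph{intrinsic} if its $\GG$-orbit is countable. Write $\GG_T$ for the subgroup preserving both $T$ and the isomorphism class of $\oo(1)$. Since $\pic(X)$ is countable, $T$ is intrinsic if and only if $\GG_T$ has countable index. Every component of $\hilb_X$ is intrinsic, and our main construction is a converse.

\begin{teo}\label{T:intrinsic}
Let $T\subseteq\hilb_X$ be intrinsic. Assume that its general member $V$ is reduced of pure codimension $c$, and smooth if $c=d-1$. Then there exist a $\GG_T$-stable irreducible component $H$ of $\hilb_X$ satisfying Theorem \ref{T:main}(a), and a dominant rational map $T\times\pp^N\dashrightarrow H$, $(V,u)\mapsto D$, such that
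$$[D]=\epsilon[V]+ah^c\quad\text{in }\chow^c(X),$$
where $\epsilon=1$ if $c=d-1$, and $\epsilon=\pm(c-1)!$ otherwise.
\end{teo}

The rest of this section provides intrinsic families. Let $G=\aut^0(X)$. It preserves $\oo(1)$, so it is a connected linear algebraic group. In particular it is a rational variety and acts trivially on Chow groups. Fix a model $X_0$ of $X$ over a minimal field $k$, and set
$$\GG_k=G\rtimes\aut(\cx/k)\subseteq\GG.$$
A finite extension of $k$ is again minimal, so we may assume that $\oo(1)$ is defined over $k$.

\begin{lem}\label{L:index}
The subgroup $\GG_k$ has countable index in $\GG$.
\end{lem}

\begin{proof}
Spread $X_0$ out to a smooth projective family $\mathcal X\to B$, where $B$ is an integral affine $\rat$-variety with function field $k$. Let $b\in B(\cx)$ be given by the inclusion of $k$. The set of $b'\in B(\cx)$ with $\mathcal X_{b'}\cong X$ is a countable union of constructible sets. If it were uncountable, it would contain a locally closed curve. Some coordinate function of $B$ would be nonconstant on this curve, and so would take a rational value at one of its points $b'$. Then $\rat(b')$ would be a field of definition of smaller transcendence degree than $k$. So the set is countable.

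If $\theta\in\GG$ lies over $\sigma\in\aut(\cx)$, then $\sigma(b)$ belongs to this set. If $\theta_1$ and $\theta_2$ give the same point $\sigma(b)$, then $\theta_2^{-1}\theta_1$ lies in $\aut(X/\cx)\rtimes\aut(\cx/k)$. Finally, $\aut(X/\cx)/G$ is countable.
\end{proof}

We recall two standard facts. First, let $E$ be a globally generated vector bundle of rank $r\ge c$, and let $\phi:\oo^{r-c+1}\to E$ be general. By Kleiman's transversality theorem, the degeneracy scheme $D(\phi)$ is Cohen--Macaulay of pure codimension $c$, is smooth outside a subset of codimension $2c+2$ in $X$, and meets any given subvariety properly. Its class is $c_c(E)$. If $E$ is also ample, then $D(\phi)$ is nonempty and connected \cite{FL}, so it has the properties listed in Theorem \ref{T:main}(a).

Second, suppose that the class of $E$ in $K_0(X)$ is the sum of $\sum n_i[\oo_{V_i}]$, with the $V_i$ reduced of pure codimension $c$, of classes supported in higher codimension, and of an integral combination of the $[\oo(j)]$. Then by \cite[Ex.~15.3.1]{fulton},
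\begin{equation}\label{E:chern}
c_c(E)=(-1)^{c-1}(c-1)!\sum n_i[V_i]+ah^c.
\end{equation}
The hypothesis is preserved when $E$ is twisted by $\oo(m)$.

\begin{lem}\label{L:family}
Let $S$ and $\zeta$ be as in Theorem \ref{T:complete}. There is a rational map $S_\cx\times\pp^N\dashrightarrow\hilb_X$, $(s,u)\mapsto V_{s,u}$, such that:
\begin{enumerate}
\item the general $V_{s,u}$ is as in Theorem \ref{T:main}(a), and has class $\pm(c-1)!\,\zeta_s+ah^c$;
\item for general $s$, the general $V_{s,u}$ meets any given subvariety of $X$ properly;
\item the closure of the set of pairs $(s,V_{s,u})$ in $S_\cx\times\hilb_X$ is stable under $\GG_k$, where $G$ acts trivially on $S_\cx$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\zeta=\sum n_i[V_i]$ over $k(S)$. By taking syzygies, we find a vector bundle $E$ of rank $r\geq c$ on $(X_0)_{k(S)}$ whose class is $\sum n_i[\oo_{V_i}]$ modulo the $[\oo(j)]$. Twist it so that it is ample and globally generated, and spread it out over an open subset of $S$. The triples $(g,s,\phi)$, with $g\in G$ and $\phi:\oo^{r-c+1}\to E_s$, form a variety which is rational over $S_\cx$. Send such a triple to $g\cdot D(\phi)$.
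\end{proof}

\section{Proof of Theorem \ref{T:intrinsic}: Part I, incidence conditions}\label{S:conf}

A \emph{configuration} is a pair $(A,B)$ of closed subschemes of $X$ such that $A$ is reduced with all components of dimension between $1$ and $d-2$, $B$ is a smooth and possibly disconnected curve, and the scheme $A\cap B$ is finite, reduced and contained in the smooth locus of $A$. Configurations form an open subset of $\hilb_X\times\hilb_X$. Let $\conf$ be the disjoint union of its reduced locally closed strata on which the cardinality of $A\cap B$ is constant. The intersections $A\cap B$ form a finite \'etale cover of $\conf$. Thus a small displacement in $\conf$ preserves each intersection point.

\begin{pro}\label{P:conf}
Let $T$ be as in Theorem \ref{T:intrinsic}. There exist a $\GG_T$-stable irreducible component $\mathsf C$ of $\conf$ and a dominant rational map $T\times\pp^N\dashrightarrow\mathsf C$, $(V,u)\mapsto(A,B)$, such that $A$ is the disjoint union of $V$ and of smooth curves. The classes of these curves and of $B$ are multiples of $h^{d-1}$.
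\end{pro}

We prove the proposition in four steps, after some preliminaries.

\subsection{Linear sections}
Let $L$ be a large power of $\oo(1)$, to be fixed in Step 1, and put $\delta=c_1(L)^d$. By a \emph{linear section} we mean a smooth curve $C\subset X$ which is the complete intersection of $d-1$ members of $|L|$. It is connected, of some genus $\gamma\ge2$. Set $U_C=H^0(I_C\otimes L)$.

\begin{lem}\label{L:linear}
Let $C$ be a linear section.
\begin{enumerate}
\item We have $\dim U_C=d-1$. Every subscheme near $C$ in $\hilb_X$ is a linear section, and $U_C$ varies continuously.
\item We have $H^0(T_X\otimes I_C)=H^1(T_X\otimes I_C)=0$.
\item Suppose $C$ meets each of two other linear sections $C_1$, $C_2$ in $\delta$ distinct points, and that $\dim (U_{C_1}\cap U_{C_2})\le d-3$. Then equality holds, and $U_{C_1}\cap U_{C_2}\subset U_C\subset U_{C_1}+U_{C_2}$.
\end{enumerate}
\end{lem}

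\begin{proof}
By the Koszul resolution, Kodaira vanishing and $H^1(\oo_X)=0$, we have $\dim U_C=d-1$ and $H^1(I_C\otimes L)=0$. So the equations of $C$ extend to nearby subschemes, which gives (a). The same resolution gives (b), since $H^i(T_X\otimes L^{-j})=0$ for $i<d$ and $j\geq1$.

For (c), the elements of $U_{C_i}$ all vanish on one divisor of degree $\delta=\deg L|_C$ on $C$, so their restrictions to $C$ span a line. Hence $U_C\cap U_{C_1}$ and $U_C\cap U_{C_2}$ are hyperplanes of $U_C$. Their intersection has dimension at least $d-3$, so it equals $U_{C_1}\cap U_{C_2}$. In particular the two hyperplanes are distinct and span $U_C$.
\end{proof}

\subsection{A curve which remembers $V$}

\begin{proof}[Proof of Proposition \ref{P:conf}, Step 1: Attaching a curve]
Let $V$ be a general member of $T$, with normal sheaf $N_V$. As $V$ is reduced, a nonzero section of $N_V$ is nonzero at a general point of some component. Since $c\geq2$, we can therefore choose successively finitely many distinct smooth points $x_j\in V$ and lines $\ell_j\subset N_{V,x_j}$ such that
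\begin{equation}\label{E:rigid}
\{v\in H^0(N_V): v(x_j)\in\ell_j\text{ for all }j\}=0.
\end{equation}
For $e\gg0$, there are $d-c$ hypersurfaces of degree $e$ which cut $V$ transversally in a finite set $\Sigma$ of smooth points containing the $x_j$. If $L$ is then taken large enough, Bertini's theorem gives a linear section $Z$ with $Z\cap V=\Sigma$ as schemes, whose tangent line at $x_j$ maps onto $\ell_j$.

Fix $e$ and $L$. Let $P_0$ parameterize the following data: a member $V$ of $T$, equations of degree $e$ for a finite set $\Sigma\subset V$, and $d-1$ sections of $I_\Sigma\otimes L$ defining a linear section $Z$ with $Z\cap V=\Sigma$. This is an irreducible variety, rational over $T$. Let $\mathsf I\subseteq\conf$ be the closure of the set of pairs $(V,Z)$ so obtained, and let $\mathsf Z\subseteq\hilb_X$ be the closure of the set of curves $Z$. Both are $\GG_T$-stable, so $\mathsf Z$ is intrinsic.

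A tangent vector to $\conf$ at $(V,Z)$ along which $Z$ does not move is a section $v$ of $N_V$ such that $v(x)$ lies in the image of $T_xZ$ for every $x\in\Sigma$. By \eqref{E:rigid}, the second projection $\conf\to\hilb_X$ is unramified at some point of $\mathsf I$.
\end{proof}

Let $W$ be the smallest closed subvariety of the moduli space $M_\gamma$ which is defined over $\overline\rat$ and contains the moduli points $[Z]$ of the linear sections in $\mathsf Z$.

\begin{proof}[Proof of Proposition \ref{P:conf}, Step 2: The family is cut out by $W$]
We show that $\mathsf I$ is an irreducible component of the locus of $(V,Z)\in\conf$ with $[Z]\in W$. Let $\mathsf I'\supseteq\mathsf I$ be an irreducible closed subset of this locus, and let $\mathsf Z'\supseteq\mathsf Z$ be the closure of its second projection. By Step 1, $\dim\mathsf I=\dim\mathsf Z$ and $\dim \mathsf I'=\dim\mathsf Z'$. It is thus enough to prove that $\mathsf Z'=\mathsf Z$.

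Embed $X$ in a projective space $\pp$ by the complete linear system $|L|$. Let $\mathsf F$ be the open subscheme of the flag Hilbert scheme of $\pp$ consisting of pairs $Z_1\subset X_1$ such that $X_1$ is smooth, connected and embedded by a complete linear system, $Z_1$ is a smooth connected curve of genus $\gamma$, and
$$H^1(\oo_{X_1})=H^0(T_{X_1}\otimes I_{Z_1})=H^1(T_{X_1}\otimes I_{Z_1})=0.$$
It is defined over $\rat$, and contains $(X,Z)$ for each linear section $Z$, by Lemma \ref{L:linear}(b). The sheaf of vector fields on $X_1$ tangent to $Z_1$ is an extension of $T_{Z_1}$ by $T_{X_1}\otimes I_{Z_1}$. Hence $(X_1,Z_1)$ has no infinitesimal automorphisms, and a first-order deformation of the pair which is trivial on $Z_1$ is trivial. Since $H^1(\oo_{X_1})=0$ and the linear system is complete, an embedded first-order deformation which is abstractly trivial is tangent to the orbit of $\pgl=\aut(\pp)$. It follows that all orbits of $\pgl$, and all components of fibers of $\mathsf F\to M_\gamma$, have dimension $\dim\pgl$.

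Let $\mathsf W\subseteq\mathsf W'$ be the smallest closed $\pgl$-stable subsets of $\mathsf F$, defined over $\overline\rat$, which contain the pairs $(X,Z)$ for $Z$ a linear section in $\mathsf Z$, respectively in $\mathsf Z'$. Both are irreducible and map dominantly to $W$. So both have dimension $\dim W+\dim\pgl$, and they are equal. If $Z\in\mathsf Z$ and $Z'\in\mathsf Z'$ are very general, then very general $\pgl$-translates of $(X,Z)$ and $(X,Z')$ are both generic points of $\mathsf W$ over $\overline\rat$. They are therefore conjugate under $\aut(\cx)$, which means that some $\theta\in\GG$ takes $Z$ to $Z'$.

Thus a very general point of $\mathsf Z'$ lies in $\bigcup_{\theta\in\GG}\theta(\mathsf Z)$. As $\mathsf Z$ is intrinsic, this is a countable union of varieties of dimension $\dim\mathsf Z$. Hence $\mathsf Z'=\mathsf Z$.
\end{proof}

\subsection{Plane configurations inside $X$}
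Let $f_0,f_1,g_0,g_1$ be coordinates on $\pp^3$. We use the following lines:
\begin{align*}
\beta_f&=\{f_0=f_1=0\},\qquad \beta_g=\{g_0=g_1=0\},\qquad \alpha_\infty=\{f_0=g_0=0\},\\
\alpha_q&=\{f_1=xf_0,\ g_1=yg_0\}\quad\text{for } q=(x,y)\in\aff^2,\\
\beta_{\lambda,\tau}&=\{g_0=\tau f_0,\ g_1=\tau(uf_1+vf_0)\}\quad\text{for $\tau\in\cx$ and a line $\lambda=\{y=ux+v\}$ with $u\ne0$.}
\end{align*}
Each $\alpha_q$ meets $\beta_f$ and $\beta_g$, and is disjoint from $\alpha_\infty$. Two lines $\alpha_q$ and $\alpha_{q'}$ are disjoint unless $q$ and $q'$ lie on a common horizontal or vertical line. For $\tau\neq0$, the line $\beta_{\lambda,\tau}$ is disjoint from $\beta_f$ and $\beta_g$, it meets $\alpha_\infty$, and
\begin{equation}\label{E:incidence}
\beta_{\lambda,\tau}\cap\alpha_q\neq\emptyset\iff q\in\lambda.
\end{equation}
Every line near $\beta_{\lambda,\tau}$ which meets $\alpha_\infty$ has the form $\beta_{\lambda',\tau'}$. Note also that $\beta_{\lambda,0}=\beta_g$.

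\begin{proof}[Proof of Proposition \ref{P:conf}, Step 3: Construction of the configuration]
Let $(V,Z)\in\mathsf I$ be general. Choose general sections $s_1,\dots,s_{d-3}\in U_Z$. They cut out a smooth threefold $X_3\supset Z$ with $\dim (V\cap X_3)\le1$. Choose general $f_0,f_1,g_0,g_1\in H^0(L)$. They define a finite morphism $X_3\to\pp^3$ of degree $\delta$. Write $B_f$, $B_g$, $A_\infty$, $A_q$, $B_{\lambda,\tau}$ for the preimages of the lines above. Then $B_f$, $B_g$ and $A_\infty$ are linear sections disjoint from $V\cup Z$.

Call $q\in\aff^2\cup\{\infty\}$ \emph{good} if $A_q$ is smooth, is disjoint from $V$, and has reduced intersection with $B_f$ and $B_g$. The point $\infty$ is good, as is a general point of $\aff^2$. Let
$$\psi=(f_0g_0:f_1g_0:f_0g_1):Z\longrightarrow\pp^2\supset\aff^2.$$
The curve $A_q$ meets $Z$ if and only if $q\in\psi(Z)$. For general $z\in Z$, the curve $A_{\psi(z)}$ is cut on $X_3$ by two general members of $|L|$ through $z$. Hence $\psi(z)$ is good, and $A_{\psi(z)}\cap Z$ is the reduced point $z$. In particular $\psi$ is birational onto a plane curve of degree $2\delta$.

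Choose a general plane curve $\Gamma$ of degree $2\delta+1$. It meets $\psi(Z)$ in $\nu=2\delta(2\delta+1)$ points $p_1,\dots,p_\nu$ of the kind just described, no two of which lie on a horizontal or vertical line. Finally, choose a general frame in the sense of Appendix \ref{A:staudt}. The data $(V,Z,s_j,f_i,g_i,\Gamma,\text{frame})$ form a variety $P_1$ which is rational over $\mathsf I$.

The frame assigns coordinates $\xi\in\cx^{2\nu}$ to the points $p_i$. Let $\mathfrak a$ be the ideal of polynomials with rational coefficients which vanish at $\xi$. Up to renumbering the $p_i$, it is the same for all very general points of $P_1$. Fix $b$ so that $\mathfrak a$ is generated by integer polynomials whose degrees and coefficients are at most $b$ in absolute value.

Let $Q\supset\{p_1,\dots,p_\nu\}$ be the finite set attached in Appendix \ref{A:staudt} to the $p_i$, the frame and $b$. It does not depend on the numbering of the $p_i$. By Proposition \ref{P:staudt}(a), the points of $Q$ lie in $\aff^2$ and are good, only the $p_i$ lie on $\psi(Z)$, and no two lie on a horizontal or vertical line. Let $\Lambda$ be the set of lines containing at least three points of $Q$. Choose a general function $\tau:\Lambda\to\cx$, and set
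$$A=V\sqcup A_\infty\sqcup\bigsqcup_{q\in Q}A_q,\qquad B=Z\sqcup B_f\sqcup B_g\sqcup\bigsqcup_{\lambda\in\Lambda}B_{\lambda,\tau(\lambda)}.$$
To see that these unions are disjoint and that $(A,B)$ is a configuration, choose the values $\tau(\lambda)\ne0$ one at a time. We need $B_{\lambda,\tau(\lambda)}$ to be smooth, to be disjoint from $V$, from $Z$ and from the curves $B_{\lambda',\tau(\lambda')}$ already chosen, and to have reduced intersection with $A_\infty$ and with the $A_q$ for $q\in Q\cap\lambda$. These are open conditions on $\tau(\lambda)$. They hold at $\tau(\lambda)=0$, because $B_{\lambda,0}=B_g$.

Over a dense open subset of $P_1$, the sets $Q$ and $\Lambda$ form finite \'etale covers. So the functions $\tau$ form a vector bundle $P_2$, which is rational over $\mathsf I$. Let $\mathsf C$ be the closure of the image of $P_2\dashrightarrow\conf$. The construction depends only on $\mathsf I$, $L$ and $b$, so $\mathsf C$ is $\GG_T$-stable. It is dominated by the pull-back of $P_2$ to $P_0$, which is rational over $T$.
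\end{proof}

\begin{proof}[Proof of Proposition \ref{P:conf}, Step 4: $\mathsf C$ is a component]
Let $(A,B)$ come from a very general point of $P_2$, and let $(A',B')\in\conf$ be close to it in the analytic topology. We show that $(A',B')$ comes from a nearby point of $P_2$. A prime denotes the displacement of an object.

By Lemma \ref{L:linear}(a), the displaced linear sections are linear sections. Apply Lemma \ref{L:linear}(c) first to each $A_q'$, including $A'_\infty$, with the pair $B_f',B_g'$. Then apply it to each $B'_{\lambda,\tau(\lambda)}$, with two of the curves $A'_q$ for $q\in\lambda$. In both cases the bound on the dimension holds by semicontinuity. We find that $U_{B_f'}\cap U_{B'_g}$ has dimension $d-3$, and that
$$U_{B_f'}\cap U_{B'_g}\subset U_C\subset U_{B_f'}+U_{B'_g}$$
for every displaced linear section $C$ other than $Z'$.

We may therefore choose $s_j',f_i',g_i'$ near $s_j,f_i,g_i$ so that all these curves are preimages of lines under $X_3'\to\pp^3$, with $B_f'$, $B_g'$, $A'_\infty$ the preimages of $\beta_f$, $\beta_g$, $\alpha_\infty$. Since intersection points are preserved, $A_q'$ is the preimage of a line $\alpha_{q'}$, and $B'_{\lambda,\tau(\lambda)}$ is the preimage of a line $\beta_{\lambda',\tau'}$. By \eqref{E:incidence}, the displacement $q\mapsto q'$ of $Q$ preserves collinear triples. By Proposition \ref{P:staudt}(b), it is induced by a displacement of the $p_i$ and of the frame, and the new coordinates $\xi'$ are a zero of $\mathfrak a$.

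Let $\Pi\subset(\aff^2)^\nu$ be the set of tuples of distinct points which form the complete intersection of a curve of degree $2\delta+1$ with an irreducible curve of degree $2\delta$ whose normalization has genus $\gamma$ and moduli point in $W$. This set is constructible, is defined over $\overline\rat$, and contains $\xi$. Since $\xi$ is a generic point of the zero set of $\mathfrak a$, the set $\Pi$ contains a neighborhood of $\xi$ in that zero set. So $\xi'\in\Pi$. The condition defining $\Pi$ is projectively invariant, so it holds for the points $p_i'$.

The curve $Z'$ meets each $A'_{p_i}$. As $\nu>\delta$, the sections $s_j'$ vanish on $Z'$. Moreover the $p_i'$ lie on the irreducible curve $\psi'(Z')$, whose degree is at most $2\delta$. As $\nu>(2\delta)^2$, B\'ezout's theorem shows that $\psi'(Z')$ is the curve of degree $2\delta$ in the definition of $\Pi$. So $\psi'$ is birational onto its image, $[Z']\in W$, and the $p_i'$ are cut on $\psi'(Z')$ by a curve $\Gamma'$ of degree $2\delta+1$. We can take $\Gamma'$ near $\Gamma$, because the forms of that degree through such a complete intersection always make up a space of dimension $4$. Finally, $(V',Z')\in\mathsf I$ by Step 2. We have now recovered a point of $P_2$ giving $(A',B')$, which completes the proof of Proposition \ref{P:conf}.
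\end{proof}

\section{Proof of Theorem \ref{T:intrinsic}: Part II, curves}\label{S:curves}

In this section $c=d-1$, so that $A$ and $B$ are smooth curves. Their union may have deformations which smooth the nodes. We use their \emph{difference} instead, on a surface of large degree. The next proposition is a statement about Noether--Lefschetz loci of small codimension; related results, obtained by other methods, are in \cite{otw,maclean,FT}.

\begin{pro}\label{P:NL}
Let $(A,B)$ be a configuration of two smooth curves. For $n\gg0$, the following holds for every smooth surface $Y\supset A\cup B$ cut out in $X$ by $d-2$ hypersurfaces of degree $n$. If $\mathcal Y\subset X_R$ is a deformation of $Y$, and $M=\oo_Y(A-B)$ extends to a line bundle $\mathcal M$ on $\mathcal Y$, then $A$ and $B$ extend to relative divisors $\mathcal A$ and $\mathcal B$ on $\mathcal Y$, and $\mathcal M\cong\oo_{\mathcal Y}(\mathcal A-\mathcal B)$.
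\end{pro}

\begin{proof}
Let $\sigma$ be the cardinality of $A\cap B$. Fix $e$, independent of $n$, such that $I_B(e-\sigma)$ is globally generated and $H^1(I_B(e))=0$. Put $\Theta=\oo_Y(e)(-B)$, so that there is an exact sequence
$$0\longrightarrow\Theta\longrightarrow M(e)\longrightarrow M(e)|_A\longrightarrow0.$$
For $n>e$ the Koszul resolution gives $H^2(I_Y(e))=0$, and hence $H^1(\Theta)=0$. By Serre duality, $H^1(M(e))$ is then dual to the cokernel of the restriction map
$$H^0\big(Y,\omega_Y(-e)(B)\big)\longrightarrow H^0\big(A,\omega_Y(-e)(B)|_A\big).$$
Now $\omega_Y(-e)$ is the restriction of $\omega_X((d-2)n-e)$. So for $n\gg0$ the image contains the subspace $H^0(A,\omega_Y(-e)|_A)$, which has codimension at most $\sigma$. Thus $h^1(M(e))\le\sigma$. Consequently, the sections of $\Theta\subset M(e)$ which extend to $\mathcal M(e)$ form a subspace $U\subseteq H^0(\Theta)$ of codimension at most $\sigma$.

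The line bundle $\Theta$ is the tensor product of $\oo_Y(\sigma)$ with a globally generated line bundle, so every subscheme of length $\sigma+1$ imposes independent conditions on its sections. The base scheme of $U$ therefore has length at most $\sigma$. At each base point the base ideal contains the $\sigma$-th power of the maximal ideal, and so has multiplicity at most $\sigma^2$. It follows that two general elements $u_1,u_2\in U$, viewed as sections of $\Theta$, have finitely many common zeros. Counted with multiplicity, at least $\Theta^2-\sigma^3$ of these lie outside $A$.

Extend $u_1$ and $u_2$ to sections of $\mathcal M(e)$, and let $\mathcal A$ be the largest divisor of $\mathcal Y$ on which both vanish. It is flat over $R$, and its special fiber is $A-A_1$, where $A_1$ is a union of components of $A$. After dividing by the equation of $\mathcal A$, the two sections have finitely many common zeros on the generic fiber, and their number is $(\Theta+A_1)^2$. On the other hand, at each common zero in $Y\smallsetminus A$ their zero scheme is a complete intersection of relative dimension $0$, hence flat over $R$. Therefore $(\Theta+A_1)^2\ge\Theta^2-\sigma^3$, and so
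$$A_1^2\ \ge\ -\sigma^3-2\,\Theta\cdot A_1\ \ge\ -\sigma^3-2e\,(h\cdot A).$$
The right-hand side does not depend on $n$. By adjunction,
$$A_1^2=\deg\omega_{A_1}-K_X\cdot A_1-(d-2)\,n\,(h\cdot A_1).$$
For $n\gg0$ this forces $A_1=0$, so $\mathcal A$ extends $A$. The same argument applied to $\mathcal M^{-1}$ extends $B$. The last assertion holds because $H^1(\oo_Y)=0$, by the Lefschetz theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:intrinsic} for $c=d-1$]
Let $(A,B)$ be a general point of the component $\mathsf C$ of Proposition~\ref{P:conf}. It lies on no other component of $\conf$. Since $A\cup B$ is a nodal curve, $d-2$ general sections of $I_{A\cup B}(n)$ define a smooth surface $Y$ for $n\gg0$. Indeed, the linear dependence of their differentials is a condition of codimension $2$ at a smooth point of the curve, and of codimension $1$ at a node. For $m\gg n$, a general member $D$ of $|\oo_Y(m)(A-B)|$ is a smooth connected curve, and
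$$[D]=[A]-[B]+mn^{d-2}h^{d-1}=[V]+ah^{d-1}.$$
The choices of $(A,B)$, of equations for $Y$ and of $D$ form a variety $P$ which is rational over $\mathsf C$.

Let $\mathcal D$ be a deformation of $D$ in $X$. We have $H^1(I_Y(n))=0$, by the Koszul resolution and $H^1(\oo_X)=0$. We also have $H^1(\oo_Y(n)(-D))=0$ for $m\gg n$. Hence $H^1(I_D(n))=0$, so the equations of $Y$ extend to define a smooth deformation $\mathcal Y\supset\mathcal D$. Apply Proposition \ref{P:NL} to $\mathcal M=\oo_{\mathcal Y}(\mathcal D)(-m)$. The relative divisors $\mathcal A$ and $\mathcal B$ meet in a finite \'etale $R$-scheme, so they define an arc of $\conf$, which must lie in $\mathsf C$. Thus $\mathcal D$ comes from an arc of $P$.

The family of curves $D$ is therefore complete at a general point, and dominates a component $H$ of $\hilb_X$. This component depends only on $\mathsf C$, $\oo(1)$, $n$ and $m$, so it is $\GG_T$-stable.
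\end{proof}

\section{Proof of Theorem \ref{T:intrinsic}: Part III, higher-dimensional subvarieties}\label{S:higher}

Now let $c\le d-2$, so that $d\ge4$. We pass from configurations to torsion-free sheaves, then to vector bundles, and finally to degeneracy loci.

\subsection{From configurations to sheaves}

\begin{lem}\label{L:ideal}
Let $C\subset X$ be a closed subscheme of codimension at least $2$. Every deformation of the sheaf $I_C$ is the ideal sheaf of a deformation of $C$.
\end{lem}

\begin{proof}
The double dual of a deformation $\mathcal I$ is invertible, as $X_R$ is regular. Its restriction to $X$ is trivial outside $C$, hence trivial. So it is trivial on $X_R$, because $H^1(\oo_X)=0$. The map $\mathcal I\to\oo_{X_R}$ is injective on the special fiber, so it is injective with flat cokernel.
\end{proof}

\begin{pro}\label{P:sheaf}
Let $(A,B)$ be a configuration and let $C=A\cup B$. For $n\gg0$ there is an extension
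$$0\longrightarrow I_B(n)\longrightarrow F\longrightarrow I_C\longrightarrow0$$
such that every deformation of $F$ is an extension of $I_{\mathcal A\cup\mathcal B}$ by $I_{\mathcal B}(n)$, for an arc $(\mathcal A,\mathcal B)$ of $\conf$ through $(A,B)$.
\end{pro}

\begin{proof}
The sheaf $\mathcal N=\mathcal Hom(I_C,\oo_B)$ is a vector bundle of rank $d-1$ on $B$. For $n\gg0$, choose a nowhere vanishing section $v$ of $\mathcal N(n)$. Let $F$ be defined by the image of $v$ under the coboundary map $\Hom(I_C,\oo_B(n))\to\ext^1(I_C,I_B(n))$.

Since $C$ is reduced without isolated points, $I_C$ has projective dimension at most $d-2$ at each point. By Serre duality and Serre vanishing, $\ext^1(I_B(n),I_C)=0$ for $n\gg0$. So the subsheaf $I_B(n)$ extends to any deformation $\mathcal F$ of $F$, with flat quotient. By Lemma \ref{L:ideal}, $\mathcal F$ is an extension of $I_{\mathcal C}$ by $I_{\mathcal B}(n)$, for deformations $\mathcal C$ of $C$ and $\mathcal B$ of $B$.

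We claim that $\mathcal B\subset\mathcal C$. If not, divide the restriction map $I_{\mathcal C}\to\oo_{\mathcal B}$ by the largest possible power $t^j$, and reduce modulo $t$. This gives a nonzero section $w$ of $\mathcal N$. Localize $X_R$ at a generic point of $B$. There $\mathcal C$ is a complete intersection of codimension $d-1\ge3$, so $\ext^1(I_{\mathcal C},\oo)=0$, and the class of $\mathcal F$ is the coboundary of some $\tilde v:I_{\mathcal C}\to\oo_{\mathcal B}$. The reduction of $\tilde v$ is $v$, because $\Hom(I_C,\oo)=\oo$ maps to zero in $\Hom(I_C,\oo_B)$. For $x,y\in I_{\mathcal C}$ we have
$$x\,\tilde v(y)=\tilde v(xy)=y\,\tilde v(x)\quad\text{in }\oo_{\mathcal B}.$$
Dividing by $t^j$ gives $w(x)v(y)=w(y)v(x)$. Thus $w$ is a section of the line subbundle $\oo_B(-n)\subset\mathcal N$ defined by $v$. This is impossible, and the claim follows.

The scheme $\mathcal C$ is reduced, and coincides with $\mathcal B$ along $B\smallsetminus A$. Let $\mathcal A$ be the closure of $\mathcal C\smallsetminus\mathcal B$. Its special fiber has support $A$, and equals $A$ away from $A\cap B$. Let $x\in A\cap B$. By flatness, the generic points of the special fiber of a component of $\mathcal C$ are associated points of $C$. Hence each component of $\mathcal A$ through $x$ contains the unique component of $A$ through $x$, and at the generic point of the latter $\mathcal C$ is regular. So $\oo_{\mathcal A,x}$ is a domain, and its quotient by $t$ is generically reduced with regular reduction. By Hironaka's lemma \cite[5.12.8]{EGA}, this quotient is reduced. Thus $\mathcal A$ is a deformation of $A$.

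On both the special and the generic fiber, the length of the intersection of $\mathcal A$ and $\mathcal B$ equals $\chi(\oo_A)+\chi(\oo_B)-\chi(\oo_C)$. So $(\mathcal A,\mathcal B)$ is an arc of $\conf$.
\end{proof}

\subsection{From sheaves to subvarieties}
For a coherent sheaf $F$ and $m\gg0$, let $\operatorname{Syz}_m(F)$ be the kernel of the surjection $H^0(F(m))\otimes\oo(-m)\to F$. Its formation commutes with base change in flat families near $F$.

\begin{lem}\label{L:syz}
For $m\gg0$, every deformation of $\operatorname{Syz}_m(F)$ has the form $\operatorname{Syz}_m(\mathcal F)$ for a deformation $\mathcal F$ of $F$.
\end{lem}

\begin{proof}
We have $H^1(\oo_X)=0$ and $\ext^2(F,\oo(-m))=H^{d-2}(F\otimes\omega_X(m))^\vee=0$. It follows that $\ext^1(\operatorname{Syz}_m(F),\oo(-m))=0$. The inclusion of $\operatorname{Syz}_m(F)$ in $H^0(F(m))\otimes\oo(-m)$ thus extends to any deformation, with flat cokernel $\mathcal F$. By base change, $H^0(F(m))\otimes R\to H^0(\mathcal F(m))$ is an isomorphism.
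\end{proof}

The next lemma is an analogue of results of Kleppe \cite{kleppe} and Faenzi--Fania \cite{FF} on determinantal subschemes of projective space.

\begin{lem}\label{L:det}
Let $E$ be a sufficiently positive twist of a vector bundle of rank $r\ge c$, put $k=r-c+1$, and let $\phi:\oo^k\to E$ be general. Every deformation $\mathcal D$ of $D=D(\phi)$ in $X$ is the degeneracy scheme of a deformation of the pair $(E,\phi)$.
\end{lem}

\begin{proof}
The cokernel $M$ of $\phi^\vee$ is resolved by the Buchsbaum--Rim complex \cite[\S A2.6]{eisenbud}
$$0\to F_c\to\cdots\to F_2\to E^\vee\to\oo^k\to M\to0,$$
where $F_i$ is a direct sum of copies of $\bigwedge^{k+i-1}E^\vee$. In particular $M$ is Cohen--Macaulay with support $D$. Let $K_1$ and $K_2$ be the image and the kernel of $\phi^\vee$. By our assumption on the twist, the bundles $E^\vee$, $F_i$ and $E\otimes F_i$ have no cohomology in degrees less than $d$. Since $c+1<d$ and $H^1(\oo_X)=0$, we obtain
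\begin{equation}\label{E:vanish}
H^1(M)=0\qquad\text{and}\qquad H^2(E\otimes K_2)=0.
\end{equation}

We first extend $M$ to $\mathcal D$. Let $j:D^\circ\to D$ be the smooth open subset where $\phi$ has rank $k-1$. On it $M$ is invertible, and the normal bundle is $M\otimes\operatorname{coker}(\phi|_{D^\circ})$. Hence
$$(j^*M)^{\otimes(c-1)}\cong\det N_{D^\circ}\otimes\det E^\vee.$$
The right-hand side extends to the thickenings of $D^\circ$ in $\mathcal D$. In characteristic zero, a root of a line bundle extends uniquely along a nilpotent thickening, so $j^*M$ extends compatibly to all orders. The complement of $D^\circ$ has codimension at least $c+2\geq4$ in $D$, and $M$ is Cohen--Macaulay. So $j_*j^*M=M$ and $R^1j_*j^*M=0$. Applying $j_*$ at each order therefore gives a deformation $\mathcal M$ of $M$ which is an $\oo_{\mathcal D}$-module.

By \eqref{E:vanish}, the surjection $\oo^k\to M$ extends to $\mathcal M$. Its kernel $\mathcal K_1$ is a deformation of $K_1$. We now extend the pair consisting of $E^\vee$ and its surjection onto $K_1$, one order at a time. Extensions exist locally, any two are locally isomorphic, and their sheaf of automorphisms is $\mathcal Hom(E^\vee,K_2)$. The obstruction thus lies in $H^2(E\otimes K_2)$, which vanishes.

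We obtain a deformation $(\mathcal E,\tilde\phi)$ of $(E,\phi)$ with $\operatorname{coker}\tilde\phi^\vee=\mathcal M$. The scheme $D(\tilde\phi)$ has the expected codimension, so it is flat over $R$, and it is reduced because $D$ is. Its support lies in $\mathcal D$, so $D(\tilde\phi)\subseteq\mathcal D$. Both are flat with special fiber $D$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:intrinsic} for $c\le d-2$]
Let $(A,B)$ be a very general point of $\mathsf C$, and take $n$ and $F$ as in Proposition~\ref{P:sheaf}. Over an affine neighborhood of $(A,B)$, the groups $\ext^1(I_{A\cup B},I_B(n))$ form a vector bundle compatible with base change. Its total space carries a universal extension, which is complete at $F$ by Proposition \ref{P:sheaf}.

Apply Lemma \ref{L:syz} $d$ times, shrinking the base around this point, and then twist. We get a family of ample, globally generated vector bundles $E$ of some rank $r\geq c$. It is complete at one point, and its base is rational over $\mathsf C$. Let $P$ be the variety of pairs consisting of a point of the base and a general $\phi:\oo^{r-c+1}\to E$. It is again rational over $\mathsf C$. By Lemma \ref{L:det}, the schemes $D(\phi)$ dominate a component $H$ of $\hilb_X$. This component depends only on $\mathsf C$, $\oo(1)$ and the chosen integers, so it is $\GG_T$-stable.

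The auxiliary curves have codimension greater than $c$. Hence $[E]=\pm[\oo_V]$ modulo the $[\oo(j)]$ and classes supported in higher codimension, and \eqref{E:chern} gives $[D(\phi)]=\pm(c-1)!\,[V]+ah^c$.
\end{proof}

\section{Albanese varieties and the Abel--Jacobi map}\label{S:AJ}

\begin{proof}[Proof of Theorem \ref{T:complete}]
Let $T$ be the closure of the image of the rational map of Lemma \ref{L:family}. It is intrinsic by Lemma \ref{L:index}. Apply Theorem \ref{T:intrinsic}.
\end{proof}

For a smooth connected complex projective variety $S$ and $\zeta\in\chow^c(S\times X)$, the induced homomorphism $AJ_\zeta:\alb(S)\to J^{2c-1}_a(X)$ is determined by the map $\zeta_*:H_1(S,\integ)\to H^{2c-1}(X,\integ)$. We will use the following \emph{specialization argument}. Given a model of $X$ over $k$, spread $(S,\zeta)$ out to a smooth projective family over a smooth irreducible $\overline k$-variety, keeping $X$ constant, and specialize to a $\overline k$-point. This gives a pair defined over a finite extension of $k$ with the same map $\zeta_*$, up to parallel transport. If $S$ is already defined over $\overline k$, we can keep it constant too.

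\begin{lem}\label{L:mrc}
Let $J'$ be an abelian subvariety of $J_a^{2c-1}(X)$, and let $J'\times\pp^N\dashrightarrow H$, $(s,u)\mapsto D_{s,u}$, be a dominant rational map to a component of $\hilb_X$. Suppose that $AJ(D_{s,u}-D_{s',u'})=r(s-s')$ for a nonzero integer $r$. Then $AJ_H$ is an isogeny onto $J'$, and is an isomorphism onto $J'$ if $r=\pm1$. Moreover $H$ satisfies Theorem \ref{T:main}(c).
\end{lem}

\begin{proof}
The induced homomorphism $J'\to\alb(H)$ is surjective, and its composition with $AJ_H$ is multiplication by $r$. This proves the first assertion, and shows that $H\dashrightarrow\alb(H)$ is dominant.

The algebraic closure of $\cx(\alb(H))$ in $\cx(H)\subseteq\cx(J'\times\pp^N)$ is contained in $\cx(J')$. It is therefore the function field of an abelian variety lying between $J'$ and $\alb(H)$, which equals $\alb(H)$ by the universal property. So the general fiber of the Albanese map is irreducible. It is dominated by finitely many copies of $\pp^N$, hence by one of them.
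\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Choose $\oo(1)$ over $K$. We need an intrinsic family on $X_\cx$ which is also stable under $\aut(\cx/K)$. Let $\GG'\subseteq\GG$ consist of the elements whose action on $\operatorname A^c(X_\cx)$ is compatible, through $AJ$, with a semilinear automorphism of $J_\cx$. This automorphism is unique because $AJ$ is surjective, so $\GG'$ is a group acting on $J_\cx\times\hilb_{X_\cx}$. By \cite[Thm.~A]{ACMV} it contains $\aut(\cx/K)$. By the same theorem, applied to a model of $X_\cx$ over a minimal field $k$, it contains $\GG_k$.

There is a cycle on $J_\cx\times X_\cx$ whose Abel--Jacobi map is multiplication by a positive integer \cite[Rem.~0.1]{voisin}. Let $\zeta$ be its restriction to $J'_\cx\times X_\cx$. After a finite extension of $k$ and the specialization argument, we may assume that $J'_\cx$ and $\zeta$ are defined over $k$. Lemma \ref{L:family} gives a $\GG_k$-stable subvariety $T_1\subseteq J'_\cx\times\hilb_{X_\cx}$, dominated over $J'_\cx$ by $J'_\cx\times\pp^N$, and a nonzero integer $r$ such that
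\begin{equation}\label{E:AJr}
AJ(V-V')=r(s-s')\quad\text{for general }(s,V),\,(s',V')\in T_1.
\end{equation}

By Lemma \ref{L:index}, the $\GG'$-orbit of $T_1$ is countable. So the field of definition of $T_1$ over $K$ is algebraic over $K$, and the orbit of $T_1$ under $\aut(\cx/K)$ is a finite set $\{T_1,\dots,T_\mu\}$. Each $T_i$ is dominated over $J'_\cx$ by $J'_\cx\times\pp^N$, and satisfies \eqref{E:AJr} by the equivariance of $AJ$.

Let $T$ be the closure in $\hilb_{X_\cx}$ of the set of unions $V_1\cup\dots\cup V_\mu$, where $s\in J'_\cx$ is general and $(s,V_i)$ is general in the fiber of $T_i$ over $s$. By Lemma \ref{L:family}(b), the $V_i$ are distinct, and they are disjoint if they are curves. The variety $T$ is dominated by $J'_\cx\times(\pp^N)^\mu$ and is stable under $\aut(\cx/K)$. It is also stable under the intersection of the stabilizers of the $T_i$, which has countable index in $\GG$. So $T$ is intrinsic.

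Theorem \ref{T:intrinsic} now gives a component of $\hilb_{X_\cx}$ which is stable under $\aut(\cx/K)$. It therefore descends to a geometrically irreducible component $H$ of $\hilb_{X/K}$, and (a) holds. Lemma \ref{L:mrc} applies with the integer $\epsilon\mu r$, and gives (c) and the isogeny in (b). Finally, the morphism $(D,D')\mapsto AJ(D-D')$ on the square of the smooth locus of $H$ is $\aut(\cx/K)$-equivariant. So it is defined over $K$, and the same is then true of $AJ_H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:all}]
The blow-up $X^\sharp$ of $\pp^N_K$ along $X$ satisfies $H^1(X^\sharp,\oo)=0$, and $2\le c+1\le N-1$. By the blow-up formula, the correspondence given by the exceptional divisor embeds $J_a^{2c-1}(X_\cx)$ in $J_a^{2c+1}(X^\sharp_\cx)$. A correspondence defined over $K$ induces a $K$-homomorphism of distinguished models \cite[Prop.~5.1]{ACMV}. Apply Theorem \ref{T:main} to $X^\sharp$, with $J'$ the image of this embedding.
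\end{proof}

\begin{proof}[Proof of Corollary \ref{C:threefolds}]
For (a), \cite[Thm.~0.7]{voisin} provides a pair $(S,\zeta)$ such that $AJ_\zeta:\alb(S)\to J^3(X)$ is an isomorphism. By the specialization argument, we may assume that the pair is defined over a minimal field. Theorem \ref{T:complete} gives a component $H$ and a surjection $\alb(S)\to\alb(H)$ whose composition with $AJ_H$ is $\pm AJ_\zeta$. Hence both maps are isomorphisms.

For (b), specialize the universal cycle in the same way. Then apply Theorem \ref{T:complete} with $S=J^3_a(X)$, and Lemma \ref{L:mrc} with $r=\pm1$.
\end{proof}

\appendix

\section{A symmetric von Staudt construction}\label{A:staudt}

We need a form of von Staudt's construction which does not depend on an ordering of the given points, and whose auxiliary choices form a rational variety.

A \emph{frame} in $\pp^2$ consists first of a line $\ell$, two distinct points $o_1,o_2\notin\ell$, and two points $r_0,r_1\in\ell$ such that $r_0$, $r_1$ and $r_\infty:=\ell\cap\overline{o_1o_2}$ are distinct. These three points define a parameterization $x\mapsto r_x$ of $\ell$ by $\pp^1$. The last datum of the frame is an affine isomorphism $\kappa:\aff^2\to\pp^2\smallsetminus\ell$ under which the lines of slope $x$ pass through $r_x$, for all $x\in\pp^1$. Giving $\kappa$ amounts to giving two distinct points $\kappa(0,0)$ and $\kappa(1,0)$ off $\ell$ which are collinear with $r_0$. Frames form a rational variety.

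Let $p_1,\dots,p_\nu$ be distinct points, not on $\overline{o_1o_2}$. Let $r_{x_i}$ and $r_{y_i}$ be the projections of $p_i$ to $\ell$ from $o_1$ and from $o_2$. We call $\xi=(x_1,y_1,\dots,x_\nu,y_\nu)$ the \emph{coordinates} of the $p_i$. There is an affine chart of $\pp^2$ in which $o_1$ and $o_2$ are the vertical and horizontal directions and $r_x=(x,x)$, and in this chart $p_i=(x_i,y_i)$.

For an integer $b\ge1$, let $\mathcal P_b$ be the set of integer polynomials in $2\nu$ variables whose degree and coefficients are at most $b$ in absolute value. Set $\Omega=\{\Phi(\xi):\Phi\in\mathcal P_b\}$ and
$$Q=\{o_1,o_2,r_0,r_1,r_\infty\}\ \cup\ \{p_i,\,r_{x_i},\,r_{y_i}:1\le i\le\nu\}\ \cup\ \kappa(\Omega\times\Omega).$$

\begin{pro}\label{P:staudt}
Fix $p_1,\dots,p_\nu$ and $b$.
\begin{enumerate}
\item Let $\Delta\subset\pp^2$ be a curve, and let $e_1,e_2$ be points lying on none of the lines $\overline{p_ip_j}$. For a general frame, no point of $Q$ other than the $p_i$ lies on $\Delta$, and no line through two points of $Q$ contains $e_1$ or $e_2$.
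\item For a general frame, every sufficiently small displacement $q\mapsto q'$ of $Q$ which preserves collinear triples is induced by a displacement of the $p_i$ and of the frame. The new coordinates $\xi'$ satisfy $\Phi(\xi')=0$ for every $\Phi\in\mathcal P_b$ with $\Phi(\xi)=0$.
\end{enumerate}
\end{pro}

\begin{proof}
(a) Choose first $o_1,o_2$, and then $\ell,r_0,r_1$, in general position. The points $r_\infty$, $r_{x_i}$, $r_{y_i}$ are general points of the lines $\overline{o_1o_2}$, $\overline{o_1p_i}$, $\overline{o_2p_i}$. These lines avoid $e_1,e_2$ and are not contained in $\Delta$. So the points of $Q\cap\ell$ avoid $\Delta$ and the finitely many lines joining $e_1$ or $e_2$ to an earlier point. The line $\ell$ also avoids $e_1$ and $e_2$.

The possible $\kappa$ form a torsor under the group of projective transformations fixing $\ell$ pointwise. This group is transitive on $\pp^2\smallsetminus\ell$, and on the lines other than $\ell$ through any given point of $\ell$. So the remaining conditions hold for general $\kappa$.

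(b) The points of $Q\cap\ell$ stay on a line $\ell'$. The triples $(o_1,o_2,r_\infty)$ and $(\kappa(0,0),\kappa(1,0),r_0)$ stay collinear, so the displaced points define a frame, with chart $\kappa'$. The triples $(o_1,p_i,r_{x_i})$ and $(o_2,p_i,r_{y_i})$ show that $r_{x_i}$ and $r_{y_i}$ move to the points of $\ell'$ with parameters $x_i'$ and $y_i'$.

Collinearity with $r_\infty$ and $r_0$ shows that the columns and rows of the grid $\kappa(\Omega\times\Omega)$ remain columns and rows. Collinearity with $r_1$ preserves its diagonal. Hence
$$\kappa(s,t)'=\kappa'(\varphi(s),\varphi(t))$$
for a function $\varphi:\Omega\to\cx$ with $\varphi(0)=0$ and $\varphi(1)=1$. The collinear triples
$$\big(\kappa(0,t),\ \kappa(s,s+t),\ r_1\big)\qquad\text{and}\qquad\big(\kappa(0,0),\ \kappa(s,x_is),\ r_{x_i}\big)$$
give $\varphi(s+t)=\varphi(s)+\varphi(t)$ and $\varphi(x_is)=x_i'\varphi(s)$, whenever the arguments lie in $\Omega$. Likewise $\varphi(y_is)=y_i'\varphi(s)$.

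The last two relations show that $\varphi(\Phi(\xi))=\Phi(\xi')$ when $\Phi$ is a monomial of degree at most $b$. Adding or subtracting one monomial at a time gives the same equality for all $\Phi\in\mathcal P_b$. Both assertions follow.
\end{proof}

\end{document}
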